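\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}{\partial}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Long Dehn fillings and nonpositively curved Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the sign of the sectional curvature of the Einstein metrics constructed by Anderson and Bamler on long Dehn fillings of cusped hyperbolic $4$-manifolds. These manifolds carry metrics of nonpositive curvature, and Anderson's estimates left open whether the Einstein metrics themselves are nonpositively curved. We show that in general they are not. When the slopes have comparable lengths, any positive curvature is exponentially small in the length. We detect it by one Fourier coefficient of a tensor-valued Eisenstein series, and we show that this coefficient is nonzero on a finite cover of every noncompact arithmetic hyperbolic $4$-manifold.
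\end{abstract}

\maketitle

\section{Introduction}

Closed Einstein manifolds of negative scalar curvature are hard to find outside K\"ahler geometry and locally symmetric spaces. A large supply comes from the work of Anderson \cite{An} and Bamler \cite{Ba}, who extended Thurston's Dehn filling theorem to Einstein metrics in all dimensions. Later Fine and Premoselli \cite{FP}, and then Hamenst\"adt and J\"ackel \cite{HJ2}, found Einstein metrics of negative sectional curvature on Gromov--Thurston manifolds; see \cite{Le} for a recent survey of dimension four. Dehn fillings lie on the borderline. They carry metrics of nonpositive curvature, but none of negative curvature, because their fundamental groups contain $\Z^2$. Anderson observed that his Einstein metrics have some positive curvature in dimensions greater than four. In dimension four he obtained only an upper bound $K\leq\varepsilon$ for the sectional curvature, with $\varepsilon\to0$ as the slopes become long \cite[(1.4)]{An}. To our knowledge it has remained undecided whether $K\leq0$. If it were so, one would have closed nonpositively curved Einstein $4$-manifolds which contain flat tori and are not locally symmetric.

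In this paper we show that $K\leq 0$ fails in general. Let $N$ be a complete hyperbolic $4$-manifold of finite volume with disjoint cusps
$$
\cC_i=[1,\infty)\times\T_i,\qquad \T_i=\R^3/\Lambda_i,\qquad i=1,\dots,\ell,
$$
on which
\begin{equation}\label{cusp}
\ghyp=x^{-2}(dx^2+\gamma_i)
\end{equation}
for flat metrics $\gamma_i$. A slope is a primitive vector $\sigma_i\in\Lambda_i$. Dehn filling replaces $\cC_i$ by a copy of $D^2\times T^2$ in which $\sigma_i$ bounds a disc. We consider sequences of slopes such that
\begin{equation}\label{slopes}
\sigma_i(j)/j\to v_i\in\R^3\setminus\{0\}\quad\text{as } j\to\infty,\qquad i=1,\dots,\ell.
\end{equation}
We write $M_j$ for the closed filled manifold and $g_j$ for its Anderson--Bamler metric, which satisfies $Ric=-3g_j$ (cf. Theorem \ref{AB}).

Our first result explains why the sign of the curvature cannot be read off from any expansion in powers of $1/j$.

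\begin{theo}\label{main1}
For every sequence of slopes satisfying \eqref{slopes} there are constants $C,c>0$ such that $K_{g_j}\leq Ce^{-cj}$ on $M_j$ for all large $j$.
\end{theo}

To go further we need the first order effect of the filling on $N$. Let $L=\nabla^*\nabla-2\mathring R$ be the Einstein operator on symmetric $2$-tensors. If $T$ is a constant trace-free symmetric form on $(\R^3,\gamma_i)$, then $L(xT)=0$ on $\cC_i$. Fix a cutoff function $\chi_i(x)$, supported in the interior of $\cC_i$ and equal to $1$ for $x\geq2$. The \emph{Eisenstein tensor} $E_i(T)$ is the unique solution on $N$ of
\begin{equation}\label{eis}
LE_i(T)=0,\qquad E_i(T)-\chi_i\,xT\in H^1(N).
\end{equation}
The forms which occur in Dehn filling are
$$
T_i(v)=|v|^{-3}\gamma_i-3|v|^{-5}\,v^\flat\otimes v^\flat .
$$
Let $\Lambda_i^*$ be the lattice of linear forms $k$ with $k(\Lambda_i)\subset2\pi\Z$. Given $0\neq k\in\Lambda_1^*$ and an orthonormal basis $e_1,e_2$ of $\ker k$, we define the Fourier coefficient
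\begin{equation}\label{coef}
\cI(E)=\int_4^5\!\!\int_{\T_1}x^2E(e_1,e_2)\,e^{-ik(y)}\,dy\,dx .
\end{equation}

\begin{theo}\label{main2}
Consider a sequence of slopes satisfying \eqref{slopes}. Then $g_j$ has a plane of positive sectional curvature for all large $j$, provided that
\begin{enumerate}[(1)]
\item $k$ is a shortest nonzero vector of $\Lambda_1^*$;
\item $k(\sigma_1(j))=2\pi$ for all $j$, so that $k(v_1)=0$;
\item $\cI\big(\sum_iE_i(T_i(v_i))\big)\neq0$, where $e_1=v_1/|v_1|$.
\end{enumerate}
\end{theo}

Condition (3) concerns the hyperbolic manifold alone, and we verify it on suitable covers. This gives our main result.

\begin{theo}\label{main3}
Every noncompact arithmetic hyperbolic $4$-manifold has a finite cover $N$ with torus cusps which admits a sequence of slopes as in \eqref{slopes} such that
$$
0<\max_{M_j}K_{g_j}\leq Ce^{-cj}
$$
for all large $j$. In particular the Einstein metrics on arbitrarily long Dehn fillings of a fixed hyperbolic $4$-manifold can fail to be nonpositively curved.
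\end{theo}

In Theorem \ref{main3} the vectors $v_2,\dots,v_\ell$ may be chosen freely outside a null set. The slopes on the first cusp are special, however, because of condition (2). We do not decide whether \emph{every} long filling has some positive curvature, and we make no claim about Einstein metrics on $M_j$ that are far from $g_j$.

The proof rests on the flat torus theorem of Gromoll--Wolf \cite{GW} and Lawson--Yau \cite{LY}. If $K_{g_j}\leq0$, there is a totally geodesic torus near the core of the filling. This forces one Fourier mode of the metric to vanish at the core, up to a quadratic error. The mode decays exponentially along the filling, and the quadratic error decays strictly faster. The vanishing can therefore be carried all the way back to $N$, where it contradicts (3).

Several of our tools are known. The spectral gap of $L$ goes back to Koiso \cite{Ko}, and its use in gluing problems of this kind follows \cite{FP} and \cite{HJ1}. The exponential decay is obtained by Agmon's method \cite{Ag}. The reduction to a scalar equation is the linear form of the twist potential of Geroch \cite{Ge}. The covers come from the separability theorem of Bergeron, Haglund and Wise \cite{BHW}.

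The plan of the paper is the following. In Section 2 we recall the construction of $g_j$ and identify its first order term. In Section 3 we show that $g_j$ converges exponentially to a black hole metric inside each filling, and we deduce Theorem \ref{main1}. Section 4 contains the proof of Theorem \ref{main2}. In Section 5 we construct the covers and prove Theorem \ref{main3}. The curvature formulas and linearized equations that we use are collected in two appendices.

\section{Einstein metrics on long Dehn fillings}

In this section we describe the model metrics and compare $g_j$ with the hyperbolic metric. Let $\gamma$ be a flat metric on $\T=\R^3/\Lambda$ and let $\sigma$ be a slope. Let $\theta$ be the unit speed linear coordinate in the direction of $\sigma$. Put
$$
X=\frac{3\cdot2^{2/3}}{4\pi}|\sigma|,\quad w=\Big(\frac xX\Big)^3,\quad B=(1+w)^{4/3},\quad A=B\,\frac{(1-w)^2}{(1+w)^2}.
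$$
The \emph{toral black hole metric} is
\begin{equation}\label{model}
g_{\gamma,\sigma}=x^{-2}\big(dx^2+A\,d\theta^2+B(\gamma-d\theta^2)\big),\qquad 0<x\leq X .
\end{equation}
At $x=X$ the circles in the direction of $\sigma$ collapse smoothly onto a flat totally geodesic torus $Z$, called the core. The distance from $Z$ is $\rho=\log(X/x)$, and $\T$ acts by isometries. By Appendix \ref{appA} the metric is Einstein and satisfies
\begin{equation}\label{Kmodel}
K\leq-\tanh^2(3\rho/2).
\end{equation}

On $M_j$ we set
$$
\bar g=\ghyp+\sum_i\chi_i\,(g_{\gamma_i,\sigma_i(j)}-\ghyp),\qquad \delta=j^{-3},
$$
and we write $\cE(g)=Ric_g+3g$. Expanding \eqref{model} we find that, smoothly on compact subsets of $N$,
\begin{equation}\label{expand}
\delta^{-1}(\bar g-\ghyp)\to c_1\sum_i\chi_i\,xT_i(v_i)
\end{equation}
with an absolute constant $c_1>0$. Thus $\cE(\bar g)$ is $O(\delta)$ and is supported in the regions $1\leq x\leq2$. For large $j$ the metric $\bar g$ is nonpositively curved, and all derivatives of its curvature are uniformly bounded.

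\begin{theo}[\cite{An}, \cite{Ba}]\label{AB}
For large $j$ there is a metric $g=g_j$ on $M_j$ with $\cE(g)=0$ such that, for every $m$,
\begin{equation}\label{close}
\sup_{M_j}|\nabla^m(g-\bar g)|\to0\quad\text{as } j\to\infty .
\end{equation}
\end{theo}

The glued metrics in \cite{An} and \cite{Ba} differ from $\bar g$ by terms which tend to zero in the same sense. We use no other property of $g_j$, so our theorems hold for any Einstein metrics satisfying \eqref{close}.

From now on $j$ is large, constants are independent of $j$, and $o(1)$ is uniform on $M_j$. Norms refer to $\bar g$ unless we say otherwise. H\"older norms and local estimates are taken in exponential charts. We shall use the standard interpolation inequality: if all derivatives of a tensor $u$ are uniformly bounded, then for each $m$ and $\eta>0$, at the center of a ball $B_r$ of radius $r\leq1$ in such a chart,
\begin{equation}\label{interp}
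|\nabla^mu|\leq Cr^{-C}\|u\|_{L^2(B_r)}^{1-\eta}.
\end{equation}

\begin{lemm}\label{gap}
There is $c>0$ such that
$$
\int\langle Lu,u\rangle\geq c\|u\|_{H^1}^2
$$
for all $u\in H^1$, both on $(M_j,\bar g)$ and on every complete hyperbolic $4$-manifold.
\end{lemm}

\begin{proof}
Suppose first that $Ric=-3g$ and $K\leq-\mu$, where $0\leq\mu\leq1$ is a function. The Weitzenb\"ock formula \cite[12.69]{Be} gives
$$
\int\langle Lu,u\rangle\geq\int 3|u|^2-\langle\mathring Ru,u\rangle .
$$
Let $u$ be trace-free with eigenvalues $\lambda_a$, and let $K_{ab}$ be the curvatures of the planes spanned by its eigenvectors. Then
$$
0\leq\sum_{a\neq b}(-K_{ab}-\mu)(\lambda_a+\lambda_b)^2=(6-4\mu)|u|^2-2\langle\mathring Ru,u\rangle .
$$
Since $\mathring Rg=-3g$, the inequality $\langle\mathring Ru,u\rangle\leq(3-2\mu)|u|^2$ holds for all $u$. Hence $\int\langle Lu,u\rangle\geq\int2\mu|u|^2$. We also have
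\begin{equation}\label{garding}
\int\langle Lu,u\rangle\geq\int|\nabla u|^2-C|u|^2 .
\end{equation}
The two inequalities settle the hyperbolic case.

For $\bar g$ the same computation has errors $o(1)|u|^2$, which occur only where the curvature is close to $-1$. By \eqref{Kmodel}, for each $r>0$ the form $\int\langle Lu,u\rangle$ therefore controls the $L^2$ norm of $u$ outside the $r$-neighborhoods of the cores. Near a core, the Poincar\'e inequality on the normal discs gives
$$
\int_{\rho\leq r}|u|^2\leq Cr^2\int_{\rho\leq2r}|\nabla u|^2+C\int_{r\leq\rho\leq2r}|u|^2 .
$$
We insert this in \eqref{garding} and fix $r$ small enough to absorb the gradient term.
\end{proof}

The tensor $L(\chi_ixT)$ has compact support. So Lemma \ref{gap} and the Lax--Milgram theorem show that \eqref{eis} has a unique solution. Let $\beta=\delta_{\bar g}+\frac12d\tr_{\bar g}$ be the Bianchi operator of $\bar g$.

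\begin{lemm}\label{first}
After a diffeomorphism which preserves \eqref{close}, the tensor $h=g-\bar g$ satisfies $\beta h=0$ and
\begin{enumerate}[(i)]
\item $\|h\|_{H^1}\leq C\delta$;
\item $|\nabla^mh|\leq C_m/j$ for every $m$;
\item $\delta^{-1}(g-\ghyp)\to c_1\sum_iE_i(T_i(v_i))$ weakly in $L^2_{\mathrm{loc}}(N)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $\xi\mapsto\beta((\exp\xi)^*g)$, acting between uniform H\"older spaces, is $o(1)$ at $\xi=0$. Its derivative there is $\nabla^*\nabla+3+o(1)$, which has a uniformly bounded inverse by the maximum principle and the Schauder estimates. The inverse function theorem provides the gauge. The Einstein equation now reads
\begin{equation}\label{gauged}
Lh=-2\cE(\bar g)+\cE(\bar g)*h+h*\nabla^2h+\nabla h*\nabla h+h*h,
\end{equation}
where the contractions $*$ have bounded coefficients depending smoothly on $h$. By \eqref{close} the last four terms have $H^{-1}$ norm $o(1)\|h\|_{H^1}$. So Lemma \ref{gap} gives (i).

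Unit balls in $M_j$ have volume at least $cj^{-3}$. Hence $h$ has $L^2$ norm at most $Cj^{3/2}\delta$ in each exponential chart, and (ii) follows from \eqref{interp}.

Finally let $h_\infty\in H^1(N)$ be a weak limit of $\delta^{-1}h$. Each $\chi_ixT$ is trace-free and divergence-free, so the linearization of $2\cE$ at $\ghyp$ acts on it as $L$. From \eqref{expand} and \eqref{gauged} we get
$$
L\Big(h_\infty+c_1\sum_i\chi_i\,xT_i(v_i)\Big)=0 .
$$
Uniqueness in \eqref{eis} gives (iii).
\end{proof}

\section{Exponential convergence to black hole metrics}

In this section we work in a single filling and drop the index $i$. On the tube $U=\{2\leq x\leq X\}$ we have $\bar g=g_{\gamma,\sigma}$, and $X$ is comparable to $j$. Let $\kappa$ be the length of a shortest nonzero vector of $\Lambda^*$, and put
$$
\epsilon=\delta^{0.95}.
$$
We write $h=h^0+h^\perp$, where $h^0$ is the average of $h$ under $\T$. The precise exponents below matter in one respect only: the rate of decay must be greater than $\kappa/2$.

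\begin{lemm}\label{agmon}
For every $m$ we have $|\nabla^mh^\perp|\leq C_m\epsilon\,e^{-0.56\kappa x}$ on $\{x\geq3\}$.
\end{lemm}

\begin{proof}
Put $b=\sqrt B/x$, so that $b\leq2^{2/3}/x$. A vector $Y\in\R^3$ of unit $\gamma$-length defines a Killing field with $|Y|\leq b$ and $|\nabla Y|\leq Cb$. Suppose that a tensor $u$ transforms under $\T$ by the character $e^{ik}$. Since $\nabla_Yu=\mathcal L_Yu+\nabla Y*u$, choosing $Y$ in the direction of $k$ gives
$$
|\nabla u|\geq(|k|/b-C)|u| .
$$
Now $2^{-4/3}>0.39$. By Fourier decomposition, every tensor $u$ with zero average therefore satisfies
\begin{equation}\label{poinc}
\int|\nabla u|^2\geq\int(0.39\,\kappa^2x^2-C)|u|^2 .
\end{equation}

Take $u=t^*h-h$ with $t\in\T$. This has zero average. Both $h$ and $t^*h$ solve \eqref{gauged} on $U$, where $\cE(\bar g)=0$. Hence
$$
Lu=a_2*\nabla^2u+a_1*\nabla u+a_0*u,
$$
where $a_2,\nabla a_2,a_1,a_0$ are $o(1)$. Let $\zeta(x)$ be a Lipschitz function which vanishes for $x\leq x_0$ and equals $e^{0.6\kappa x}$ for $x\geq x_0+1$. Pairing the equation with $\zeta^2u$ gives
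$$
(1-o(1))\int|\nabla(\zeta u)|^2\leq(1+o(1))\int|\nabla\zeta|^2|u|^2+C\int\zeta^2|u|^2 .
$$
For $x\geq x_0+1$ we have $|\nabla\zeta|^2=0.36\,\kappa^2x^2\zeta^2$. We apply \eqref{poinc} to $\zeta u$ and fix $x_0$ large. By Lemma \ref{first}(i) this yields
$$
\int_Ue^{1.2\kappa x}|u|^2\leq C\delta^2 .
$$
Averaging over $t$, we obtain the same bound for $h^\perp$.

A lattice vector which is not a multiple of $\sigma$ has a component of length at least $c/|\sigma|$ orthogonal to $\sigma$. It follows that the injectivity radius on $U$ is at least $cx^{-2}$. The lemma now follows from \eqref{interp} on balls of this radius.
\end{proof}

The invariant part $h^0$ need not decay. The next theorem says that it only changes the flat metric $\gamma$ and the coordinates, up to an error which does decay.

\begin{theo}\label{birk}
There are a flat metric $\gamma'$ and $\T$-equivariant coordinates $(x',y')$ on $\{x\geq3\}$ such that $g_*=g_{\gamma',\sigma}$, written in these coordinates, has core $Z$ and satisfies
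\begin{equation}\label{psi}
|\nabla^m(g-g_*)|\leq C_m\epsilon\,e^{-0.55\kappa x'}
\end{equation}
for every $m$. As $j\to\infty$ we have $\gamma'\to\gamma$ and $x'/x\to1$ uniformly, and $(x',y')\to(x,y)$ smoothly where $x$ is bounded.
\end{theo}

\begin{proof}
Let $g^0=\bar g+h^0$. We expand $0=\cE(g^0+h^\perp)$ at $g^0$ and average over $\T$. The linear term has zero average, so Lemma \ref{agmon} gives
\begin{equation}\label{error}
|\cE(g^0)|\leq C\epsilon^2e^{-1.12\kappa x}.
\end{equation}

The core $Z$ is the fixed set of a circle of isometries of $g^0$. In this proof let $\rho$ be the $g^0$-distance from $Z$. Take the $g^0$-geodesic normal to $Z$ which passes through the point $x=3$, $y=0$, and move it by $\T$. This gives equivariant coordinates in which
$$
g^0=d\rho^2+G(\rho),
$$
where the $G(\rho)$ are inner products on $\R^3$. Let $\Pi\subset\R^3$ be the plane of Killing fields which do not rotate the normal space of $Z$. It is complementary to $\sigma$. There is a unique black hole metric $g_*=d\rho^2+G_*(\rho)$ with slope $\sigma$ for which $\Pi\perp\sigma$ and $G_*(0)=G(0)$. We write it in the form \eqref{model}, normalizing $x'$ so that $x'=3$ where $x=3$.

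By Lemma \ref{first}(ii), the data $\Pi$ and $G(0)$ differ from those of $\bar g$ by a relative error $O(1/j)$. Moreover $\rho$ differs from the $\bar g$-distance by a factor $1+O(1/j)$, and $\rho\leq C\log j$. This proves the last sentence of the theorem. It also shows that $G$ and $G_*$ are uniformly equivalent.

We now compare $G$ with $G_*$. Put $S=\frac12G^{-1}G'$, $H=\tr S$ and $V=\sqrt{\det G}$, and define $S_*,H_*$ in the same way. Put $D=S-S_*$ and
$$
e(\rho)=\sup_{[0,\rho]}|\cE(g^0)| .
$$
Smoothness at $Z$ and the choice of $\Pi$ imply that $G_*^{-1}G\to I$ and $D\to0$ as $\rho\to0$, in $G_*$-orthonormal frames. Taking the trace of the Riccati equation \eqref{riccati}, we find
$$
H'+H^2=9+O(e).
$$
Thus $H>0$, and $(H-H_*)'+(H+H_*)(H-H_*)=O(e)$ with $H_*\geq3$. Hence $|H-H_*|\leq C\min(\rho,1)\,e$. Since $|S_*|\leq C/\min(\rho,1)$, equation \eqref{riccati} gives
$$
(VD)'=-V\big((H-H_*)S_*+\cE(g^0)^\top\big)=V\cdot O(e).
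$$
Let $\rho_1\leq\rho$. Measuring an endomorphism with $G_*(\rho)$ instead of $G_*(\rho_1)$ costs at most a factor $\tanh(3\rho/2)/\tanh(3\rho_1/2)$. Also $V(\rho_1)/V(\rho)\leq C\sinh3\rho_1/\sinh3\rho$. Therefore
$$
|D(\rho)|\leq Ce(\rho)\int_0^\rho\frac{\cosh^2(3\rho_1/2)}{\cosh^2(3\rho/2)}\,d\rho_1\leq Ce(\rho).
$$

Let $\tilde G$ and $\tilde D$ be the matrices of $G$ and $D$ in the $G_*$-orthonormal frame obtained by rescaling a fixed basis adapted to $\R\sigma\oplus\Pi$. Then
$$
\tilde G'=[\tilde G,S_*]+2\tilde G\tilde D .
$$
The commutator is antisymmetric and $\tilde G'$ is symmetric, so $|\tilde G'|\leq Ce$. Together with \eqref{error} this yields
$$
|g^0-g_*|\leq C(\log j)\,\epsilon^2e^{-1.12\kappa x}.
$$
Both metrics are in Fermi coordinates about $Z$ and have uniformly bounded curvature derivatives. Hence all derivatives of their difference are uniformly bounded. By \eqref{interp}, each of them is at most $C_m\epsilon e^{-0.56\kappa x}$. Adding Lemma \ref{agmon}, we obtain \eqref{psi}.
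\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Outside the regions $\{x\geq X/2\}$ of the fillings, the curvature of $\bar g$ is bounded above by a negative constant. So the same is true of $g$. Inside these regions, \eqref{Kmodel} and \eqref{psi} give $K_g\leq Ce^{-cj}$.
\end{proof}

\section{Flat tori in Dehn fillings}

In this section we prove Theorem \ref{main2}. We work in the first filling and assume conditions (1) and (2) of that theorem. We use the metric $g_*$ and the coordinates of Theorem \ref{birk}, dropping the primes, and we set $\psi=g-g_*$.

Choose orthonormal linear coordinates $(\theta,z,s)$ on $\R^3$, with $\theta$ in the direction of $\sigma$, such that
$$
k=k_\theta\,\theta+k_z\,z,\qquad k_z>0 .
$$
By condition (2),
$$
k_\theta=2\pi/|\sigma|,\qquad k_z\to\kappa,\qquad \pr_\theta\to e_1,
$$
and we may assume that $\pr_s\to e_2$. The universal cover of the tube is a warped product with metric $g_3+b^2ds^2$, where
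$$
g_3=x^{-2}(dx^2+A\,d\theta^2+B\,dz^2),\qquad b=\sqrt B/x .
$$
Here $g_3$ is a smooth metric on $D^2\times\R$.

Let $\hat\psi$ be the Fourier component of $\psi$ with character $e^{ik}$. It is independent of $s$. We define two $1$-forms on $D^2\times\R$ by
$$
\alpha=b^{-2}\hat\psi(\pr_s,\cdot),\qquad \omega=b^3*d\alpha,
$$
where $*$ is the Hodge star of $g_3$. Since $k_z\neq0$, we may write
$$
\omega(\pr_z)=ik_z\,F(x)\,e^{ik}.
$$
By condition (2), $e^{ik}$ winds once around the core. So the smoothness of $\omega$ gives $F(X)=0$. Finally we put
$$
\cR(x)=x^C\epsilon^2e^{-1.1\kappa x},
$$
where the exponent $C$ may increase from line to line.

\begin{lemm}\label{ode}
We have $\omega=d(Fe^{ik})+O(\cR)$ and
\begin{equation}\label{Feq}
F''+PF'-QF=O(\cR),
\end{equation}
where
$$
P=\Big(\log\frac{x^2\sqrt A}{B}\Big)',\qquad Q=\frac{k_\theta^2}{A}+\frac{k_z^2}{B}.
$$
\end{lemm}

\begin{proof}
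Both $g_*$ and $g_*+\psi$ are Einstein. By \eqref{psi}, the tensor $D\cE_{g_*}(\psi)$ and its derivatives are therefore $O(\cR)$. The operator $D\cE_{g_*}$ commutes with $\T$, so the same holds for $D\cE_{g_*}(\hat\psi)$. By \eqref{KK}, the form $d\omega$ and its derivatives are then $O(\cR)$. Cartan's formula gives
$$
ik_z\,\omega=\mathcal L_{\pr_z}\omega=d(\omega(\pr_z))+\iota_{\pr_z}d\omega .
$$
This proves the first claim, together with its derivatives. Since $dd\alpha=0$, we have $d^*(b^{-3}\omega)=0$. Hence $d^*(b^{-3}d(Fe^{ik}))=O(\cR)$, and writing this out gives \eqref{Feq}.
\end{proof}

The hypothesis on the curvature enters only through the following boundary condition.

\begin{lemm}\label{flat}
If $K_g\leq0$ on $M_j$, then $|F'(X)|\leq CX^C\epsilon^2e^{-1.08\kappa X}$.
\end{lemm}

\begin{proof}
The metric $\bar g$ is nonpositively curved and $Z$ is totally geodesic for it. Hence $\pi_1(Z)\cong\Z^2$ injects into $\pi_1(M_j)$ and preserves a lift $\tilde Z$ of $Z$ in the universal cover. By the flat torus theorem (\cite{GW}, \cite{LY}; see \cite[II.7.1]{BH}), this group also preserves a plane $\mathcal P$ which is flat and totally geodesic for $g$. Each of its elements attains its minimal $g$-displacement at every point of $\mathcal P$.

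Choose an element whose $\bar g$-translation length lies in $[1,2]$. By \eqref{close}, its $\bar g$-displacement on $\mathcal P$ exceeds the minimum by $o(1)$. The nearest point projection onto $\tilde Z$ is $1$-Lipschitz for $\bar g$, and it contracts by a definite factor outside any fixed neighborhood of $\tilde Z$. It follows that $\mathcal P$ lies in an $o(1)$-neighborhood of $\tilde Z$. Complete $g$-geodesics which stay in this neighborhood are almost parallel to $\tilde Z$. Thus $\mathcal P$ is the graph of a $\Z^2$-invariant normal field $\xi$ along $\tilde Z$, with $\|\xi\|_{C^1}=o(1)$.

In this neighborhood $x\geq0.99X$. So $\psi$ and its derivatives are $O(\eta)$ there, where
$$
\eta=\epsilon\,e^{-0.54\kappa X}.
$$
Since $\mathcal P$ is totally geodesic, \eqref{graph} gives
\begin{equation}\label{tg}
\nabla^2\xi-\tfrac32\,\xi\otimes g_Z+\dot A(\psi)=O(\|\xi\|_{C^1}^2+\eta^2).
\end{equation}
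The trace of this equation is $\Delta\xi-3\xi=O(\eta+\|\xi\|_{C^1}^2)$. The maximum principle and the interior gradient estimate give $\|\xi\|_{C^1}\leq C\eta$. So the right side of \eqref{tg} is $O(\eta^2)$.

We evaluate \eqref{tg} on $(\pr_s,\pr_z)$ and pair it with a unit normal vector $\nu$. The unit normal bundle of $Z$ is a single $\T$-orbit, so we may take the Fourier coefficient at $k$ of the resulting function of $\nu$. The flows of $\pr_s$ and $\pr_z$ act on $\nu$ by parallel transport. The first term of \eqref{tg} therefore contributes $\pr_s\pr_z\langle\xi,\nu\rangle$, whose coefficient at $k$ vanishes because $k(\pr_s)=0$. The second term vanishes because $\pr_s\perp\pr_z$. The field $\pr_s$ has zero covariant derivative along $Z$, so by \eqref{Adot} the third term contributes
$$
\langle\dot A(\hat\psi)(\pr_s,\pr_z),\nu\rangle=\tfrac12b^2\,d\alpha(\pr_z,\nu).
$$
Hence $d\alpha(\pr_z,\nu)=O(X^C\eta^2)$ for every unit normal $\nu$. This says that the components of $\omega$ normal to the core are $O(X^C\eta^2)$. The first claim of Lemma \ref{ode} completes the proof.
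\end{proof}

Next we carry this information from the core back to the hyperbolic part of $M_j$.

\begin{lemm}\label{back}
If $K_g\leq0$ on $M_j$, then $|F|+|F'|\leq C\epsilon^2$ for $3\leq x\leq6$.
\end{lemm}

\begin{proof}
Put $r=X-x$. For $r\leq1$ we have
$$
\sqrt A=\frac{2\pi r}{|\sigma|}\big(1+O(r/X)\big),\qquad P=-\frac1r+O(1),\qquad Q=\frac1{r^2}+O\Big(\frac1r\Big).
$$
Write $F=rF_1$. Then \eqref{Feq} becomes
$$
r^{-2}\,\pr_r(r^3\pr_rF_1)=O(|F_1|+r|\pr_rF_1|+\cR).
$$
Integrating from $0$, we find that $|\pr_rF_1|$ is bounded by $C$ times the supremum of $|F_1|+r|\pr_rF_1|+\cR$ on $[0,r]$. We also have $|F_1(0)|=|F'(X)|$. Hence for a small fixed $r_0>0$, Lemma \ref{flat} gives
\begin{equation}\label{start}
|F|+|F'|\leq CX^C\epsilon^2e^{-1.08\kappa X}\qquad\text{at } x=X-r_0 .
\end{equation}

For $r\geq r_0$ we have $|P|\leq C/x+C/r$. Since $B\geq1$, we also have $0\leq Q\leq k_z^2+C/r^2$. The function $\mathcal N=(k_z^2|F|^2+|F'|^2)^{1/2}$ therefore satisfies
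$$
|\mathcal N'|\leq\Big(k_z+\frac Cx+\frac Cr\Big)\mathcal N+C\cR .
$$
For $3\leq x\leq6$ and $x\leq x_1\leq X-r_0$, the exponential of the integral of the coefficient over $[x,x_1]$ is at most $Cx_1^Ce^{k_zx_1}$. So Gronwall's inequality and \eqref{start} give
$$
\mathcal N(x)\leq C\epsilon^2X^Ce^{(k_z-1.08\kappa)X}+C\epsilon^2\int_3^Xx_1^Ce^{(k_z-1.1\kappa)x_1}\,dx_1 .
$$
Since $k_z\to\kappa$, the right side is at most $C\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $K_{g_j}\leq0$ along a subsequence. By Lemmas \ref{ode} and \ref{back},
$$
d\alpha=O(\epsilon^2)=o(\delta)\qquad\text{for } 3\leq x\leq6 .
$$
On the other hand
$$
d\alpha(\pr_z,\pr_\theta)=ik_z\,\alpha(\pr_\theta)-ik_\theta\,\alpha(\pr_z),
$$
and the last term is $O(\epsilon/j)=o(\delta)$. Hence $\hat\psi(\pr_\theta,\pr_s)=o(\delta)$ in this range.

The metrics $g_*$ and $\ghyp$ are $\T$-invariant, so $\hat\psi$ is also the Fourier component at $k$ of $g-\ghyp$. The tensors $\delta^{-1}(g-\ghyp)$ are bounded in $L^2_{\mathrm{loc}}$. The new coordinates converge to the old ones, and $(\pr_\theta,\pr_s)\to(e_1,e_2)$. By Lemma \ref{first}(iii) we conclude that
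$$
\cI\Big(\sum_iE_i(T_i(v_i))\Big)=0 .
$$
This contradicts condition (3).
\end{proof}

\section{Eisenstein tensors on arithmetic manifolds}

In this section we construct covers on which condition (3) can be met. We first compute the Fourier coefficient on a manifold of infinite volume with two cusps, where a single term of the Eisenstein series dominates. We then pass to finite volume by separability.

Let $\Hy^4/\Gamma_0$ be a noncompact arithmetic manifold. After passing to a finite cover we may assume that all its cusps are tori (cf. \cite[\S2.1]{An}). We use the upper half-space model, with points $p=(x,y)$, and we arrange that $\infty$ and $0$ are parabolic fixed points. Let $\iota(p)=p/|p|^2$. The stabilizers of $\infty$ and $0$ are $\Lambda'$ and $\iota\Lambda''\iota$, where $\Lambda'$ and $\Lambda''$ are lattices of translations.

Choose a shortest nonzero vector $k'$ of the dual of $\Lambda'$, and a nonzero vector $\tau'\in\Lambda'\cap\ker k'$. Put $e_1=\tau'/|\tau'|$ and complete it to an orthonormal basis $e_1,e_2$ of $\ker k'$. For a large integer $n$ set
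$$
\Gamma_1=n\Lambda',\qquad \Gamma_2=\iota(n\Lambda'')\iota,\qquad k=k'/n .
$$
We may assume that all nonzero vectors of $n\Lambda'$ and $n\Lambda''$ have length at least $4$. Let $\mathcal D_1$ and $\mathcal D_2$ be the vertical columns over the Dirichlet domains, centered at $0$, of these two lattices. By Klein's combination theorem \cite{Ma}, $\Gamma=\langle\Gamma_1,\Gamma_2\rangle$ is the free product $\Gamma_1*\Gamma_2$. It is geometrically finite, with fundamental domain $\mathcal D_1\cap\iota\mathcal D_2$.

Let $T=e_1\otimes e_2+e_2\otimes e_1$ and $\Theta=\iota^*(xT)$. This tensor is $\Gamma_2$-invariant, solves $L\Theta=0$, and has norm $\sqrt2\,\hat x^3$, where $\hat x=x/|p|^2$. Consider the series
$$
E_\Gamma=\sum_{\phi\in\Gamma/\Gamma_2}\phi_*\Theta .
$$

\begin{lemm}\label{series}
For large $n$ the series converges and $LE_\Gamma=0$. The tensor $E_\Gamma$ on $\Hy^4/\Gamma$ lies in $H^1$ after $\Theta$ is subtracted from it in the cusp at $0$. Moreover $\cI(E_\Gamma)\neq0$.
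\end{lemm}

\begin{proof}
Let $d_\phi$ be the conformal derivative of $\phi$ at the boundary point $0$. Then
$$
|\phi_*\Theta|=\sqrt2\,d_\phi^3\,\frac{x^3}{(x^2+|y-\phi(0)|^2)^3}.
$$
The nontrivial double cosets in $\Gamma_1\backslash\Gamma/\Gamma_2$ are represented by the words
$$
\phi=(\iota b_1\iota)\,a_1\cdots(\iota b_m\iota)\,a_m,\qquad 0\neq a_l\in n\Lambda',\quad 0\neq b_l\in n\Lambda''.
$$
A translation by $a$ followed by $\iota$ maps the unit ball of $\R^3$ into the ball of radius $1/3$, with derivative at most $(|a|-1)^{-2}$. Hence
$$
|\phi(0)|\leq\tfrac13,\qquad d_\phi\leq\prod_l(|a_l|-1)^{-2}(|b_l|-1)^{-2}.
$$
The sum of $(|a|-1)^{-6}$ over the nonzero vectors of either lattice tends to $0$ as $n\to\infty$. Therefore
\begin{equation}\label{small}
\sum_{\text{nontrivial double cosets}}d_\phi^3\to0\quad\text{as } n\to\infty .
\end{equation}

On $\mathcal D_1\cap\{|p|\geq1\}$ it follows that
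$$
\sum_\phi|\phi_*\Theta|\leq C_n\sum_{a\in n\Lambda'}\frac{x^3}{(1+x+|a|)^6}\leq C_n\min(x^3,1).
$$
The right side is square integrable on $\mathcal D_1$. After applying $\iota$, the same argument bounds the sum of the terms other than $\Theta$ on the other half of the fundamental domain. This proves the convergence and the $L^2$ bound. The $H^1$ bound follows from the equation.

We now unfold the integral \eqref{coef}. It becomes a sum over double cosets of integrals over $[4,5]\times\R^3$, and the term of $\phi$ is at most $Cd_\phi^3$ with an absolute constant $C$. For the trivial double coset we compute
$$
x^2\Theta(e_1,e_2)=\hat x^3\Big(1-\frac{2(y_1^2+y_2^2)}{|p|^2}+\frac{8y_1^2y_2^2}{|p|^4}\Big),
$$
where $y_1,y_2$ are the components of $y$ along $e_1,e_2$. Put $t=|y|^2/|p|^2\in[0,1]$. The average of the bracket over a sphere $|y|=\mathrm{const}$ is
$$
1-\tfrac43t+\tfrac8{15}t^2\geq\tfrac15 .
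$$
Since $k\to0$ as $n\to\infty$, this term converges to a positive number. By \eqref{small}, so does $\cI(E_\Gamma)$.
\end{proof}

We fix such an $n$. Geometrically finite subgroups of arithmetic lattices of simplest type are separable \cite{BHW}, and every arithmetic lattice in dimension four is of simplest type. By Scott's criterion \cite{Sc}, every compact subset of $\Hy^4/\Gamma$ therefore embeds in some finite cover of $\Hy^4/\Gamma_0$.

\begin{lemm}\label{cover}
There is a finite cover $N$ of $\Hy^4/\Gamma_0$ with distinct cusps $\cC_1$ and $\cC_2$ such that $\Lambda_1=n\Lambda'$ and the linear functional $\cI(E_2(\cdot))$ is not zero.
\end{lemm}

\begin{proof}
Let $\zeta_R$ be a cutoff function on $\Hy^4/\Gamma$, with derivatives bounded independently of $R$. We take it equal to $1$ on the two cusps and on the $R$-neighborhood of a base point, and equal to $0$ outside the unit neighborhood of this set. By Lemma \ref{series}, $\|L(\zeta_RE_\Gamma)\|_{L^2}\to0$ as $R\to\infty$.

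The support of $\zeta_R$ is the union of a compact set and the two cusps. We enlarge the compact set to a connected one which contains cross-sections of both cusps, and we embed it in a finite cover $N$. An embedded horospherical torus bounds a cusp of $N$, so the whole support embeds. We take $\cC_1=\{x\geq1\}/\Gamma_1$ and $\cC_2=\{\hat x\geq2\}/\Gamma_2$. In the coordinates \eqref{cusp} on $\cC_2$, the tensor $\Theta$ has the form $xT'$ for some trace-free $T'$.

Extend $\zeta_RE_\Gamma$ by zero to $N$. Then $E_2(T')-\zeta_RE_\Gamma\in H^1(N)$, and Lemma \ref{gap} gives
$$
\|E_2(T')-\zeta_RE_\Gamma\|_{L^2(N)}\leq C\|L(\zeta_RE_\Gamma)\|_{L^2}
$$
with $C$ independent of $N$. The functional $\cI$ is bounded on $L^2$, with a norm that depends only on $n$. Hence $\cI(E_2(T'))\neq0$ once $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $N$ be the cover of Lemma \ref{cover}. The form $k$ is a shortest nonzero vector of $\Lambda_1^*$, so it is primitive. Hence there is $\sigma_0\in\Lambda_1$ with $k(\sigma_0)=2\pi$. Put
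$$
v_1=n\tau',\qquad \sigma_1(j)=\sigma_0+jv_1 .
$$
Then $k(\sigma_1(j))=2\pi$, and in particular $\sigma_1(j)$ is primitive. Conditions (1) and (2) of Theorem \ref{main2} hold.

The forms $T_2(v)$ span the space of trace-free forms, and they are homogeneous of degree $-3$ in $v$. By Lemma \ref{cover}, the real analytic function
$$
(v_2,\dots,v_\ell)\mapsto\cI\Big(\sum_iE_i(T_i(v_i))\Big)
$$
on $(\R^3\setminus\{0\})^{\ell-1}$ is therefore not constant. So condition (3) holds outside a null set. Fix such $v_2,\dots,v_\ell$, and choose primitive vectors $\sigma_i(j)$ with $\sigma_i(j)/j\to v_i$. For example, one can take one coordinate to be plus or minus a suitable prime and change another coordinate by at most $1$. Theorem \ref{main2} gives the lower bound on $\max K_{g_j}$, and Theorem \ref{main1} gives the upper bound.
\end{proof}

\appendix

\section{Curvature of torus invariant metrics}\label{appA}

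Consider a metric $g=d\rho^2+G(\rho)$, where the $G(\rho)$ are flat metrics on $\T$. Put $S=\frac12G^{-1}G'$ and $H=\tr S$. The Ricci endomorphism along the orbits is $-S'-HS$. Hence
\begin{equation}\label{riccati}
S'+HS=3I-\cE(g)^\top,
\end{equation}
where $\cE(g)^\top$ is the part of $\cE(g)$ tangent to the orbits, viewed as an endomorphism.

With $\rho=\log(X/x)$, the metric \eqref{model} is
$$
d\rho^2+a^2d\theta^2+b^2(\gamma-d\theta^2),
$$
where
$$
b=X^{-1}\big(2\cosh(3\rho/2)\big)^{2/3},\qquad a=b'=b\tanh(3\rho/2).
$$
Our choice of $X$ gives $a'(0)|\sigma|=2\pi$, so the metric is smooth at $\rho=0$. We have $ab^2=2X^{-3}\sinh3\rho$ and $H=3\coth3\rho$.

Let $y_1,y_2$ be orthonormal coordinates on $\sigma^\perp$. The curvature operator is diagonal with respect to the coordinate planes, and its eigenvalues are
$$
K_{\rho\theta}=K_{y_1y_2}=-\tanh^2(3\rho/2),\qquad K_{\rho y_l}=K_{\theta y_l}=-1-\frac1{2\cosh^2(3\rho/2)} .
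$$
This shows that $Ric=-3g$, and it proves \eqref{Kmodel}. Along the core, every plane spanned by a tangent and a normal vector has curvature $-3/2$.

\section{Linearized equations}\label{appB}

Let $g_3$, $b$ and $\alpha$ be a metric, a positive function and a $1$-form on a $3$-manifold. For the metric $g_3+b^2(ds+\alpha)^2$ and a horizontal vector $Y$, O'Neill's formulas \cite[Chapter 9]{Be} give
$$
Ric(\pr_s,Y)=\frac1{2b}\,d^*(b^3d\alpha)(Y).
$$
Suppose that $g_*=g_3+b^2ds^2$ satisfies $\cE(g_*)=0$, and let $\psi$ be a symmetric $2$-tensor independent of $s$. The reflection $s\mapsto-s$ is an isometry of $g_*$. So the mixed components of $D\cE_{g_*}(\psi)$ depend only on the mixed components of $\psi$. With $\alpha=b^{-2}\psi(\pr_s,\cdot)$ restricted to the $3$-manifold, we obtain
\begin{equation}\label{KK}
D\cE_{g_*}(\psi)(\pr_s,Y)=\frac1{2b}\,d^*(b^3d\alpha)(Y).
\end{equation}

Next let $Z$ be the core of a black hole metric $g_*$, with induced metric $g_Z$. In Fermi coordinates about $Z$, the condition that the graph of a small normal field $\xi$ be totally geodesic for $g_*+\psi$ expresses $\nabla^2\xi$ as a smooth function of $\xi,\nabla\xi,\psi,\nabla\psi$. Its linearization in $\xi$ is the Jacobi equation. Since the mixed curvatures along $Z$ equal $-3/2$, the condition reads
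\begin{equation}\label{graph}
\nabla^2\xi-\tfrac32\,\xi\otimes g_Z+\dot A(\psi)=O\big(\|\xi\|_{C^1}^2+\|\psi\|_{C^2}^2\big).
\end{equation}
Here $\dot A(\psi)$ is the normal part of the variation of the connection. For $Y_1,Y_2$ tangent and $\nu$ normal to $Z$ it is given by
\begin{equation}\label{Adot}
2\langle\dot A(\psi)(Y_1,Y_2),\nu\rangle=\nabla_{Y_1}\psi(Y_2,\nu)+\nabla_{Y_2}\psi(Y_1,\nu)-\nabla_\nu\psi(Y_1,Y_2).
\end{equation}

\end{document}
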